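# Exact spectral function and survival laws for the Two-photon Quantum Rabi Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the spectral function of the Two-photon Quantum Rabi Model at and beyond the collapse point $g=\omega/2$, for every atomic frequency $\omega_0$. Its density is the known $\omega_0=0$ density divided by $|D|^2$, where $D$ is an explicit series that converges for all $\omega_0$. This gives the long-time survival amplitude at the collapse point, with explicit constants. For the vacuum, the continuum contribution decays as $t^{-1-\nu}$, with $\nu=\frac12\sqrt{1-\omega_0^2/\omega^2}$, when $0<\omega_0<\omega$. It decays as $1/(t\log^2t)$ when $\omega_0=\omega$, and as $1/t$ times a log-periodic function when $\omega_0>\omega$. In the last case the survival probability has no limit. We also find the scaling form of the spectral function on both sides of the collapse.

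## Introduction

The Quantum Rabi Model couples a two-level system to one bosonic mode, and its solution by Braak [1] has renewed the study of its generalizations. In the two-photon version (2γQRM), which can be simulated with trapped ions [2], the coupling is quadratic in the field. Its discrete spectrum collapses into a continuum at $g=\omega/2$.

The location of the spectrum is well understood. Below the collapse the levels are zeros of a $G$-function [3–5]. At the collapse some bound states survive [6]. For the anisotropic model, Li, Braak and Chen found both finite and infinite, Efimov-like, families of them [7]. Świderski and Zieliński proved that the continuum is absolutely continuous, with no eigenvalues in its interior [8]. Near the collapse, Li, Wang, Chen and Lin obtained the low-lying levels around one special atomic frequency [9], which in the isotropic model is $\omega_0=0$.

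The dynamics also depends on how a state is distributed over the spectrum. Lupo, Napoli, Messina, Solano and Egusquiza [10] computed this spectral function numerically from a continued fraction, whose convergence they proved for $g<\omega/2$. At $g=\omega/2$ they gave an exact expression only for $\omega_0=0$. For $\omega_0\ne0$ they argued that the vacuum survival probability tends to a constant, generically with a $1/t$ correction, and they proposed this limit as a signature of the collapse. To our knowledge, neither the continuum density nor the decay law has since been found for $\omega_0\ne0$.

Here we obtain both by writing the resolvent as a superposition of squeezed states. Several ingredients have precedents. Squeezed-state expansions underlie [3], and the $su(1,1)$ reduction of the model to Heun equations is known [11]. General theory expresses densities of Jacobi matrices through the asymptotics of their recurrences [12]. The threshold laws that we find resemble those of the inverse-square potential [13].

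Section 1 introduces the model and the squeezed states. Section 2 gives the resolvent and the spectral function, and section 3 the survival probability. The appendices contain the convergence proof and the asymptotic estimates.

## 1 The two-photon model

We set $\hbar=\omega=1$, take $g,\omega_0>0$, and consider
$$H=a^\dagger a+\frac{\omega_0}{2}\sigma_z+g\big(a^2+(a^\dagger)^2\big)\sigma_x .$$
The Hilbert space splits into four invariant chains $e_j=|2j+n_0,(-1)^j\sigma\rangle$, $j\ge0$, labelled by $n_0\in\{0,1\}$ and $\sigma=\pm1$. Put
$$\alpha=n_0-\tfrac12,\qquad k=1+\alpha,\qquad \delta=\sigma\omega_0/2,\qquad \gamma=2g .$$
On each chain $K=H+\frac12=K_0+\delta R$, where $Re_j=(-1)^je_j$ and
$$K_0e_j=(2j+k)e_j+\gamma\sqrt{(j+1)(j+k)}\,e_{j+1}+\gamma\sqrt{j(j+\alpha)}\,e_{j-1}.\tag{1}$$
The vacuum $|0,-\rangle$ is $e_0$ for $\alpha=-\frac12$, $\delta<0$. By Carleman's criterion, $K$ is self-adjoint on the set of all $\ell^2$ sequences that it maps into $\ell^2$.

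Let $\mu$ be the spectral measure of $e_0$ in the variable $\lambda=E+\frac12$. The resolvent, survival amplitude and survival probability are
$$G(\kappa)=\int\frac{d\mu(\lambda)}{\lambda+\kappa},\qquad A(t)=\int e^{-i\lambda t}d\mu(\lambda),\qquad P(t)=|A(t)|^2 .$$
Since $K$ is tridiagonal, $e_j=p_j(K)e_0$ for a polynomial $p_j$ given by the three-term recurrence. The spectral measure of $e_j$ is $p_j^2\,d\mu$, so it suffices to study $e_0$.

Let $\Omega=\sqrt{1-\gamma^2}$, with $\Omega=e^{-i\pi/2}|\Omega|$ for $\gamma>1$. Let $\tau$ run over the ray $\mathcal L=[0,\infty)$ if $\gamma<1$, and over $\mathcal L=i[0,\infty)$ if $\gamma\ge1$. Define
$$C=\cosh\Omega\tau,\quad S=\frac{\sinh\Omega\tau}{\Omega},\quad q=C+S,\quad s=\sqrt{1+4Sq},\quad r=-\frac{\gamma S}{q}.$$
Neither $q$ nor $s$ vanishes on $\mathcal L$, and their powers are continued from $q=s=1$ at $\tau=0$. At the collapse point, $q=1+\tau$ and $s=1+2\tau$.

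The squeezed states
$$\psi_\tau=q^{-k}\sum_{j\ge0}\sqrt{\frac{(k)_j}{j!}}\;r^je_j$$
have $\|\psi_\tau\|^2=(|q|^2-\gamma^2|S|^2)^{-k}\le1$. With a prime denoting $d/d\tau$, they satisfy, component by component,
$$K_0\psi=-\psi',\qquad K_0R\psi=R\,(s^2\psi'+kss'\psi).\tag{2}$$
To see this, note that $K_0$ and $RK_0R$ act on the sum over $j$ as $[2r\pm\gamma(1+r^2)]\partial_r+k(1\pm\gamma r)$. The identity $q^2-2Sq+\gamma^2S^2=1$ gives
$$-r'=\frac{\gamma}{q^2}=2r+\gamma(1+r^2),\qquad \frac{q'}q=1+\gamma r,$$
$$s^2r'=2r-\gamma(1+r^2),\qquad ss'-s^2\frac{q'}q=1-\gamma r .$$
These four relations are equivalent to (2).

## 2 The Resolvent and the Spectral Function

### The exact formula

Equation (2) reduces the inversion of $K+\kappa$ to the system
$$sf'=\delta h,\qquad sh'=\big[\alpha s'+\kappa(s+s^{-1})\big]h-\delta f.\tag{3}$$
Appendix A constructs its solution with $V=(f,h)=(1,0)+O(1/|s|)$ at infinity. For $\kappa$ such that $e^{-\kappa\tau}$ decays along $\mathcal L$, set
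$$D(\kappa)=f(0)+h(0),\qquad F(\kappa)=\int_{\mathcal L}e^{-\kappa\tau}\Big(f-\frac hs\Big)q^{-k}d\tau .$$
In terms of $W(\tau)=s^\alpha\exp\big(\kappa\int_0^\tau(1+s^{-2})\big)$,
$$D(\kappa)=\sum_{n\ge0}(-1)^{\lfloor n/2\rfloor}\delta^n\int_{0<\tau_n<\dots<\tau_1}\ \prod_{l=1}^nW(\tau_l)^{(-1)^l}\frac{d\tau_l}{s(\tau_l)},\tag{4}$$
where the variables are ordered along the path. This series converges for every complex $\delta$.

At $\gamma=1$, the substitution $s=e^\theta$ gives $W=e^{\alpha\theta+\kappa\sinh\theta}$ and $d\tau/s=d\theta/2$. The path in (4) is then chosen so that $\kappa s\to+\infty$. For $\kappa>0$ it is $\theta\in[0,\infty)$, and for $\kappa=-\lambda-i0$ it is $0\to i\pi\to i\pi+\infty$.

**Theorem 1.** *For every coupling, $G=F/D$. The measure $\mu$ has the density*
$$\boxed{\ \rho(\lambda)=\frac{\rho_0(\lambda)}{|D(-\lambda-i0)|^2}\ }\tag{5}$$
*on $\lambda>0$ if $\gamma=1$, and on the whole line if $\gamma>1$. The denominator never vanishes there. With $\varphi=\arcsin(1/\gamma)$,*
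$$\rho_0=\frac{\lambda^\alpha e^{-\lambda}}{\Gamma(k)}\quad(\gamma=1),\qquad \rho_0=\frac{(2|\Omega|/\gamma)^k\,e^{\varphi\lambda/|\Omega|}}{4\pi|\Omega|\,\Gamma(k)}\Big|\Gamma\Big(\frac k2+\frac{i\lambda}{2|\Omega|}\Big)\Big|^2\quad(\gamma>1).$$

*Proof.* Consider the norm-convergent integral
$$u=\int_{\mathcal L}e^{-\kappa\tau}\Big(f\psi-\frac hsR\psi\Big)d\tau .$$
Apply $K+\kappa$ componentwise, use (2) and integrate by parts. The coefficients of $e^{-\kappa\tau}\psi$ and $e^{-\kappa\tau}R\psi$ under the integral are
$$f'-\delta h/s,\qquad (sh)'-\kappa sh-ks'h-\kappa h/s+\delta f .$$
Both vanish by (3). There is no boundary term at infinity, because $f$ and $sh$ are bounded. Hence
$$(K+\kappa)u=De_0,\qquad\langle e_0|u\rangle=F.\tag{6}$$
This gives $G=F/D$. That $D\not\equiv0$ follows from (A3) for $\gamma<1$, and from (8) below for $\gamma\ge1$.

Now let $\gamma\ge1$. For $\delta=0$ we have $V=(1,0)$, so $A(t)=q(it)^{-k}$. At $\gamma=1$ this is $(1+it)^{-k}$, the Fourier transform of $\rho_0$. For $\gamma>1$ the same conclusion follows from $q(it)=(\gamma/|\Omega|)\cosh(|\Omega|t+i\varphi)$ and the classical integral
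$$(2\cosh z)^{-p}=\frac1{4\pi\Gamma(p)}\int_{\mathbb R}\Big|\Gamma\Big(\frac{p+i\xi}2\Big)\Big|^2e^{-i\xi z}d\xi,\qquad p>0,\ |\mathrm{Im}\,z|<\frac\pi2.\tag{7}$$

Take $\kappa=-\lambda-i\varepsilon$, and let $u_0=(K_0+\kappa)^{-1}e_0$ be the vector $u$ for $\delta=0$. As $\varepsilon\downarrow0$ we have $\varepsilon\|u_0\|^2\to\pi\rho_0(\lambda)$, while
$$\|u-u_0\|\le\mathrm{const}\int_0^\infty\frac{e^{-\varepsilon t}}{1+t}\,dt=O\big(\log\tfrac1\varepsilon\big).$$
Therefore $\varepsilon\|u\|^2\to\pi\rho_0(\lambda)$ as well. By (6), the imaginary part of $\langle u|(K+\kappa)u\rangle$ gives $\varepsilon\|u\|^2=\mathrm{Im}(F\bar D)$. Both $F$ and $D$ are continuous up to the stated energies (Appendix A), so
$$\mathrm{Im}(F\bar D)=\pi\rho_0(\lambda)>0\qquad\text{at }\kappa=-\lambda-i0.\tag{8}$$
Thus $D\ne0$, and $G$ has continuous boundary values. Stieltjes inversion gives (5). ∎

### The continuum at the collapse point

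For the rest of this section $\gamma=1$. Then $D$ and $F$ are analytic on the Riemann surface of $\log\kappa$ and real for $\kappa>0$. Equation (8) becomes an identity on that surface:
$$F(e^{-i\pi}\lambda)D(e^{i\pi}\lambda)-F(e^{i\pi}\lambda)D(e^{-i\pi}\lambda)=2\pi i\rho_0(\lambda).\tag{9}$$
Introduce
$$\nu=\tfrac12\sqrt{1-\omega_0^2},\qquad\beta_\pm=\frac{\alpha\pm\nu}2,\qquad c_\pm=\frac{\Gamma(\pm\nu)\,(\alpha+\delta\pm\nu)}{2\,\Gamma(1+\beta_\pm)},\qquad N=\frac{2^\alpha}{\Gamma(k)} .$$
For $\omega_0\neq1$ the $c_\pm$ are finite and nonzero, since $(\alpha+\delta)^2-\nu^2=2\delta(\alpha+\delta)$. For $\omega_0>1$ we write $\nu=i\eta$ with $\eta>0$, and $c_\pm=|c_+|e^{\pm i\chi}$.

Appendix B shows that, as $\kappa\to0$ with bounded argument,
$$\frac{D(\kappa)}{(\kappa/2)^{\alpha/2}}=\begin{cases}c_+(\kappa/2)^{-\nu/2}+c_-(\kappa/2)^{\nu/2}+O(|\kappa|^{1-\mathrm{Re}\,\nu/2}),&\omega_0\ne1,\\[2pt] \alpha\log(\Lambda/\kappa)/\Gamma(1+\frac\alpha2)+O(|\kappa|^{3/4}),&\delta=\alpha,\\[2pt] 1/\Gamma(1+\frac\alpha2)+O(|\kappa|^{3/4}),&\delta=-\alpha.\end{cases}\tag{10}$$
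Here $\Lambda=2\exp[1/\alpha+2\Psi(1)-\Psi(1+\alpha/2)]$, and $\Psi$ is the digamma function. The last two lines cover $\omega_0=1$. The case $\delta=\alpha$ applies to $|0,-\rangle$ and $|1,+\rangle$, and the case $\delta=-\alpha$ to $|0,+\rangle$ and $|1,-\rangle$.

**Theorem 2.** *Let $N_0=N\,\Gamma(1+\alpha/2)^2$. As $\lambda\to0^+$,*
$$\rho(\lambda)=\frac{N\,(1+O(\lambda))}{c_+^2(\lambda/2)^{-\nu}+2c_+c_-\cos\pi\nu+c_-^2(\lambda/2)^{\nu}}\qquad(\omega_0\ne1),\tag{11}$$
$$\rho(\lambda)=\frac{4N_0\,(1+O(\lambda^{3/4}))}{\log^2(\lambda/\Lambda)+\pi^2}\quad(\delta=\alpha),\qquad\rho(\lambda)=N_0+O(\lambda^{3/4})\quad(\delta=-\alpha).\tag{12}$$
*As $\lambda\to\infty$,*
$$\frac{\rho(\lambda)}{\rho_0(\lambda)}=1+\delta\sqrt{\frac{2\pi}\lambda}\,\sin\Big(\lambda-\frac{n_0\pi}2\Big)+O\Big(\frac{\log\lambda}\lambda\Big).\tag{13}$$

*Proof.* Insert (10), or (C1) of Appendix C, into
$$\rho(\lambda)=\frac{\rho_0(\lambda)}{D(e^{i\pi}\lambda)\,D(e^{-i\pi}\lambda)}.\tag{14}$$
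This also proves (11) and (12) for complex $\lambda$ with $|\arg\lambda|\le\pi/2$. ∎

Any nonzero $\omega_0$ therefore removes the $\lambda^{-1/2}$ divergence of the vacuum density. The high-energy ratio, seen numerically to be constant in [10], tends to exactly $1$.

### The discrete part

The dynamics also requires the atoms of $\mu$. There is none at $\lambda=0$, because (10) and the bounds on $F$ in Appendix B give $G=O(|\kappa|^{-1/4})$ along $\arg\kappa=-\pi/2$.

Putting $\lambda=e^{i\pi}\kappa$ in (9) shows that $F$ and $D$ have no common zero. The bound states $\lambda=-\kappa_n$ are thus exactly the positive zeros of $D$, and their weights are
$$w_n=\frac{F(\kappa_n)}{\partial_\kappa D(\kappa_n)}=\frac{2\pi i\,e^{i\pi\alpha}\kappa_n^\alpha e^{\kappa_n}}{\Gamma(k)\,\partial_\kappa D(\kappa_n)\,D(e^{2\pi i}\kappa_n)}.\tag{15}$$

For $\omega_0>1$, the right side of (10) is $2|c_+|\cos(\frac\eta2\log\frac\kappa2-\chi)+O(\kappa)$. Cauchy's estimate allows us to differentiate it in $\log\kappa$. Up to a shift of the index, (15) then gives, as $n\to\infty$,
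$$\kappa_n=2e^{(2\chi-(2n+1)\pi)/\eta}(1+O(\kappa_n)),\quad w_n=Z\kappa_n(1+O(\kappa_n)),\quad Z=\frac{\pi N}{\eta|c_+|^2\sinh\pi\eta}.\tag{16}$$
This is a geometric tower of the kind found in [7].

For $\omega_0\le1$ there is no tower. At $\delta=\pm\alpha$, put $m_j=j+\frac12(\alpha+(-1)^j\delta)$. For finite sequences $\phi$, equation (1) gives
$$\langle\phi|K\phi\rangle=m_0|\phi_0|^2+\sum_{j\ge0}\big|\sqrt{m_j+1}\,\phi_j+\sqrt{m_{j+1}}\,\phi_{j+1}\big|^2 .$$
Also $K_0\ge0$, and $K$ is affine in $\delta$. Hence, for $|\delta|\le\frac12$, we have $K\ge\delta|e_0\rangle\langle e_0|$ in the vacuum chain and $K\ge0$ in the other three. Only the vacuum chain can have a bound state, and it has at most one. It does have one, because $D<0$ for small $\kappa>0$ by (10), while $D(+\infty)=1$ by (A3).

## 3 The Survival Probability

### At the collapse point

Section 2 gives the exact decomposition
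$$A(t)=\sum_nw_ne^{i\kappa_nt}+A_c(t),\qquad A_c(t)=\int_0^\infty\rho(\lambda)e^{-i\lambda t}d\lambda .$$

**Theorem 3.** *Let $\gamma=1$ and $t\to+\infty$.*

*(i) For $0<\omega_0<1$,*
$$A_c(t)=\frac B{(2it)^{1+\nu}}+O(t^{-1-2\nu}),\qquad B=\frac{2N\,\Gamma(1+\nu)}{c_+^2}.\tag{17}$$

*(ii) For $\omega_0=1$,*
$$A_c(t)=\frac{4N_0}{it\log^2t}+O\Big(\frac1{t\log^3t}\Big)\quad(\delta=\alpha),\qquad A_c(t)=\frac{N_0}{it}+O(t^{-7/4})\quad(\delta=-\alpha).$$

*(iii) For $\omega_0>1$,*
$$A_c(t)=\frac{\eta Z}{2\pi it}\sum_{m\in\mathbb Z}(-1)^me^{-\pi\eta|m|-2im\chi}\,\Gamma(1+im\eta)\,(2it)^{-im\eta}+O(t^{-2}),$$
*and $P(t)$ has no limit.*

*Proof.* For small $\varepsilon>0$, the denominator of (14) has no zeros in the region $|\arg\lambda|\le\varepsilon$, $|\mathrm{Im}\,\lambda|\le\varepsilon$. This follows from (10) near zero, from (C1) near infinity, and from Theorem 1 and compactness in between. In this region $\rho$ decays exponentially at infinity.

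Deform the path into a short segment with $\arg\lambda=-\varepsilon$, followed by a horizontal half-line. The half-line contributes an exponentially small term. On the segment, a term $\lambda^p$ contributes $\Gamma(1+p)(it)^{-1-p}$ up to an exponentially small error, and a remainder $O(|\lambda|^p)$ contributes $O(t^{-1-p})$.

For $\omega_0<1$, (11) gives $\rho=Nc_+^{-2}(\lambda/2)^\nu+O(|\lambda|^{2\nu})$, which proves (i). The case $\delta=-\alpha$ follows from (12) in the same way.

For $\delta=\alpha$, substitute $\lambda=v/t$. In the range $t^{-1/2}\le|v|\le t^{1/2}$,
$$\frac1{\log^2(\lambda/\Lambda)+\pi^2}=\frac1{\log^2t}+O\Big(\frac{1+|\log|v||}{\log^3t}\Big).$$
The rest of the segment contributes $O(t^{-3/2})$. This proves (ii).

For $\omega_0>1$ the denominator of (11) is $2|c_+|^2(\cosh\pi\eta+\cos\Theta)$, with $\Theta=\eta\log(\lambda/2)-2\chi$. The series
$$\frac{\sinh\pi\eta}{\cosh\pi\eta+\cos\Theta}=\sum_{m\in\mathbb Z}(-1)^me^{-\pi\eta|m|+im\Theta}$$
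converges absolutely and uniformly on the whole ray $\arg\lambda=-\varepsilon$. Extending the segment to this ray and integrating term by term gives the formula in (iii).

Finally, $P(t)-|\sum_nw_ne^{i\kappa_nt}|^2\to0$. The subtracted function is almost periodic. It is not constant, since its value $(\sum w_n)^2$ at $t=0$ exceeds its mean $\sum w_n^2$. A nonconstant almost periodic function has no limit. ∎

For the vacuum with $0<\omega_0<1$, the theorem gives
$$P(t)=w_0^2+\frac{2w_0B}{(2t)^{1+\nu}}\cos\Big(\kappa_0t+\frac{\pi(1+\nu)}2\Big)+O(t^{-1-2\nu}).$$
At $\omega_0=1$ the leading correction to $w_0^2$ is $-8w_0N_0\sin(\kappa_0t)/(t\log^2t)$. The limit proposed in [10] thus holds precisely for $\omega_0\le\omega$, and for $0<\omega_0\le\omega$ it is approached faster than $1/t$.

### Near the collapse point

No experiment sets $g$ exactly to $\omega/2$. The next result describes energies of order $|\Omega|$ and times of order $1/|\Omega|$.

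**Theorem 4.** *Fix $\omega_0\ne1$ and $\zeta$ with $\mathrm{Re}\,\zeta>0$. There is a constant $G_*$, independent of $\zeta$, such that as $\gamma\to1$ from either side*
$$G(\Omega\zeta)=G_*-\frac{\pi N}{c_+\sin\pi\nu}\;\frac{Y+O(|\Omega|^{3/4})}{c_++c_-Y+O(|\Omega|^{3/4})},\qquad Y=\Omega^\nu\,\frac{\Gamma(\frac{1+\nu+\zeta}2)}{\Gamma(\frac{1-\nu+\zeta}2)}.\tag{18}$$
*If $0<\omega_0<1$, the measure $|\Omega|^{-1-\nu}\mu$, written in the variable $\xi=\lambda/|\Omega|$, converges as a tempered distribution:*

- *For $\gamma\uparrow1$, the limit has atoms of weight $B\,(1+\nu)_n/n!$ at $\xi=2n+1+\nu$, $n\ge0$.*
- *For $\gamma\downarrow1$, the limit has the density $\dfrac{B\,e^{\pi\xi/2}}{4\pi\Gamma(1+\nu)}\Big|\Gamma\Big(\dfrac{1+\nu+i\xi}2\Big)\Big|^2$.*

*Consequently, as tempered distributions in $T$,*
$$\frac{A(T/|\Omega|)}{|\Omega|^{1+\nu}}\longrightarrow\begin{cases}B\,[2i\sin(T-i0)]^{-1-\nu},&\gamma\uparrow1,\\ B\,[2i\sinh(T-i0)]^{-1-\nu},&\gamma\downarrow1.\end{cases}\tag{19}$$

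*Proof.* The expansions (B1) of $D$ and $F$ have the same coefficients $c_\pm,d_\pm$ at and near the collapse point. Inserting them into (9) and comparing the terms of order $\lambda^\alpha$ gives
$$d_-c_+-d_+c_-=-\frac{\pi N}{\sin\pi\nu}.$$
Near the collapse, divide both expansions by $Y_+$. The errors become $O(|\Omega|+|\Omega|^{1+\mathrm{Re}\,\beta_+})=O(|\Omega|^{3/4})$. This gives (18), with $G_*=d_+/c_+$.

For real $\nu$ the constant $G_*$ is real. Then $|\Omega|^{-\nu}[G(-|\Omega|\xi)-G_*]$ is a Herglotz function of $\xi$, whose measure is the rescaled $\mu$. By (18) it converges to
$$-\frac{\pi N}{c_+^2\sin\pi\nu}\,\frac{Y}{|\Omega|^{\nu}}$$
on an open part of the upper half-plane. Here $\zeta=-\xi$ for $\gamma<1$ and $\zeta=-i\xi$ for $\gamma>1$.

Herglotz functions form a normal family, so the convergence extends to the whole half-plane. The measures therefore converge vaguely, and their integrals of $(1+\xi^2)^{-1}$ stay bounded. This implies convergence on Schwartz functions.

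By the reflection formula for $\Gamma$, the residues of the limit ($\gamma<1$) and its imaginary part on the real axis ($\gamma>1$) give the stated measures. Their Fourier transforms follow from the binomial series and from (7). ∎

At small $T$, both lines of (19) reproduce (17). Below the collapse the tail turns into revivals at multiples of $\pi/\Omega$. Above it, the tail turns into exponential decay at the rate $(1+\nu)|\Omega|$. For $\omega_0>1$, the leading form of (18) is periodic in $\log|\Omega|$, with period $2\pi/\eta$.

## 4 Conclusions and Perspectives

Formula (5) extends the exactly solvable case of [10] to all atomic frequencies, all four chains and all $g\ge\omega/2$. At the collapse point, the relaxation exponent varies continuously with $\omega_0$ up to $\omega_0=\omega$. Beyond that value the survival probability oscillates indefinitely. The same number $\nu$ fixes the threshold law, the decay in time, and the positions of the low-energy peaks just below the collapse.

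Two questions remain open. Theorem 4 excludes $\omega_0=\omega$. Also, (19) is proved after smoothing in the rescaled time $T$, and a pointwise version would need estimates uniform at all energies.

## Appendix A. Convergence of the series

The solution of (3) is defined by
$$h(\tau)=\delta\,W(\tau)\int_\tau^\infty\frac{f}{Ws},\qquad f(\tau)=1-\delta\int_\tau^\infty\frac hs.\tag{A1}$$
Suppose that along the integration path
$$|W(\tau)|\int_\tau^\infty\frac{|d\tau'|}{|Ws|}\le\frac M{|s(\tau)|},\qquad m(\tau)=\int_\tau^\infty\frac{|d\tau'|}{|s|^2}<\infty.\tag{A2}$$
By induction, the term of order $\delta^{2n}$ in $f$ is at most $(M|\delta|^2m)^n/n!$. The term of order $\delta^{2n+1}$ in $h$ is at most $M|\delta|/|s|$ times this. The iteration therefore converges for all complex $\delta$, with $f=1+O(m)$ and $h=O(1/|s|)$. Evaluating it at $\tau=0$ gives (4).

For $\gamma\ne1$, put $x=\Omega\tau\ge0$. Then $|s|\asymp e^x$ and $|W|\asymp e^{(\alpha+\mathrm{Re}(\kappa/\Omega))x}$. So (A2) holds, and $F$ converges, locally uniformly for $\mathrm{Re}(\kappa/\Omega)>-k$. When $\gamma>1$, this region contains all real energies.

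For $\gamma=1$, put $y=\kappa s/2$. Then $d\tau/s=dy/(2y)$ and $W\propto y^\alpha e^{y-\kappa^2/(4y)}$. In the region $|\arg y|\le3\pi/4$, $|y|\ge1$, integrate along $y+[0,\infty)$. Since $|y+v|\asymp|y|+v$ for $v\ge0$, the first quantity in (A2) is $O(1/|y|)$. Hence $V=(1,0)+O(1/|y|)$ there, uniformly for bounded $\kappa$. This covers the far part of $\mathcal L$ for $-\pi\le\arg\kappa\le0$.

At fixed $y$, the solution is entire in $\kappa^2$ and $\delta$. The linear equation continues it to the Riemann surface of $\log y$, and this continues $D$. To continue $F$, let $s$ run from $1$ to $2$, then along $|s|=2$ to $\arg s=-\arg\kappa$, and then radially to infinity. This path avoids $q=0$. For $-\pi<\arg\kappa<0$ it is equivalent to $\mathcal L$ by Cauchy's theorem.

Finally, let $\gamma\le1$ and $\mathrm{Re}\,\kappa>0$. On the positive $\tau$ axis $s$ increases, so (A2) holds with $M=1/\mathrm{Re}\,\kappa$. Thus
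$$V(\tau=0)=(1,0)+O(1/\mathrm{Re}\,\kappa)\qquad(\mathrm{Re}\,\kappa\to+\infty).\tag{A3}$$

## Appendix B. Small energies

Assume first that $\omega_0\ne1$. We treat two limits together.

- **Case I:** $\gamma=1$ and $\epsilon=|\kappa|\to0$ with bounded argument. Put $Y_\pm=(\kappa/2)^{\beta_\mp}$.
- **Case II:** $\kappa=\Omega\zeta$ with $\mathrm{Re}\,\zeta>0$ fixed, and $\epsilon=|\Omega|\to0$. Put $Y_\pm=\Omega^{\beta_\mp}\Gamma(\frac{k+\zeta}2)/\Gamma(\frac{1\pm\nu+\zeta}2)$.

With $b=\mathrm{Re}\,\beta_-$, we prove that
$$D=c_+Y_++c_-Y_-+O(\epsilon^{1+b}),\qquad F=d_+Y_++d_-Y_-+O(\epsilon^{1+b}+\epsilon^k),\tag{B1}$$
where $d_\pm$ depend only on $\alpha$ and $\delta$.

**The comparison system.** In case I, put $X=\Sigma=\kappa s/2$ and $\zeta=1$, and use the path chosen for $F$ in Appendix A. In case II, put $\Sigma=\Omega s/2$ and $X=\Omega\tau+x_0$, where $\tanh2x_0=\Omega$. A direct computation gives
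$$\Sigma^2=\gamma\sinh^2X-\tfrac14(1-\gamma)^2 .$$
Since $|\sinh X|\ge\mathrm{const}\cdot\epsilon$, the quantities $\Sigma$ and $\Sigma_X/\Sigma$ equal $\sinh X$ and $\coth X$ up to factors $1+O(\epsilon^2)$.

In both cases (3) reads
$$f_X=\frac{\delta h}{2\Sigma},\qquad h_X=\Big[\alpha\frac{\Sigma_X}\Sigma+\zeta+O\Big(\frac{\epsilon^2}{|\Sigma|^2}\Big)\Big]h-\frac{\delta f}{2\Sigma}.$$
Drop the $O$ term and, in case II, replace $\Sigma$ by $\sinh X$. Eliminating $h$ then gives Kummer's equation or the hypergeometric equation. The solution $V^0$ normalized at infinity has first component
$$X^{\beta_+}U(\beta_+,1+\nu,X)\quad\text{(I)},\qquad{}_2F_1\Big(\beta_+,\beta_-;\frac{k+\zeta}2;\frac1{1-e^{2X}}\Big)\quad\text{(II)}.$$

**Matching.** Split the path into an inner and an outer part, at $X=1$ in case I and at $\Omega\tau=1$ in case II. On the outer part, the kernels of (A1) for $V$ and $V^0$ differ by factors $1+O(\epsilon^2)$. So $V$ is uniformly bounded there, and $V-V^0=O(\epsilon^2)$.

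On the inner part $|X|\asymp\epsilon|s|$, the modulus $|X|$ is monotone, and $\arg X$ is bounded. Both systems have the form
$$V_X=\Big(\frac{\mathsf M}X+\mathsf E\Big)V,\qquad\mathsf M=\begin{pmatrix}0&\delta/2\\-\delta/2&\alpha\end{pmatrix},$$
with $\int\|\mathsf E\|\,|dX|$ bounded. The two matrices $\mathsf E$ differ by $O(\epsilon^2/|X|^2)$, whose integral is $O(\epsilon)$.

The eigenvalues $\beta_\pm$ of $\mathsf M$ are distinct, so $\|(X/X')^{\mathsf M}\|=O(|X/X'|^b)$ for $|X|\le|X'|$. Apply Gronwall's inequality inwards, first to $|X|^{-b}|V|$ and then to $|X|^{-b}|V-V^0|$. This gives $V-V^0=O(\epsilon|X|^b)$.

Expanding $V^0$ at $X=0$ with the connection formulas [14, Eqs. 13.2.42 and 15.8.2], we obtain on the inner part
$$V=\sum_\pm Y_\pm s^{\beta_\mp}\,\frac{\Gamma(\pm\nu)}{\Gamma(1+\beta_\pm)}\Big(\beta_\pm,\frac\delta2\Big)+O\big((\epsilon|s|)^{1+b}\big).\tag{B2}$$
Setting $s=1$ proves (B1) for $D$.

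**The numerator.** Equation (3) implies $(s^{-\alpha}e^{-\kappa\tau}h)'=e^{-\kappa\tau}s^{-k}(\kappa h/s-\delta f)$. Therefore
$$F=\frac{2^k}\delta h(0)+\int e^{-\kappa\tau}\Big[f\big(q^{-k}-(2/s)^k\big)-\frac hs\Big(q^{-k}-\frac\kappa\delta(2/s)^k\Big)\Big]d\tau .$$
We also have $(s/2q)^2=1-C/q+1/(4q^2)$. On the outer part the bracket is thus $O(\epsilon|s|^{-k})$, and it contributes $O(\epsilon^k)$.

On the inner part $|q|\asymp|s|\asymp1+|\tau|$. The coefficients of $f$ and $h$ in the integrand are $O(|s|^{-k-1})$. They differ from their values at $\kappa=\Omega=0$ by $O(\epsilon|s|^{-k})$. By (B2), the integrand equals
$$\sum_\pm Y_\pm\Phi_\pm(\tau)+O\big((\epsilon|s|)^{1+b}|s|^{-k-1}\big).$$
Here $\Phi_\pm=O(|s|^{\mathrm{Re}\,\beta_\mp-k-1})$ are analytic, independent of $\kappa$ and $\Omega$, and the same in both cases.

The remainder integrates to $O(\epsilon^{1+b}+\epsilon^k)$, because $b-k=-1-\mathrm{Re}\,\beta_+\ne-1$. The $\Phi_\pm$ are integrable at infinity, and extending the integrals of $Y_\pm\Phi_\pm$ to the whole path costs $O(\epsilon^k)$. These integrals can then be rotated to the positive $\tau$ axis. Adding the term in $h(0)$ proves (B1) for $F$, with $d_\pm$ real when $\nu$ is real.

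**The case $\omega_0=1$.** In case I, all the estimates are uniform on a small circle about $\delta=\pm\frac12$ in the complex $\delta$ plane. On it we take $\mathrm{Re}\,\nu\ge0$, and we have $b\ge\frac\alpha2-\frac14$.

The functions $D$ and $F$ are entire in $\delta$. The sum $c_+Y_++c_-Y_-$ is even in $\nu$ and its poles at $\nu=0$ cancel, so it is analytic in $\delta$ inside the circle. Its value at the centre is
$$\frac{(\kappa/2)^{\alpha/2}}{\Gamma(1+\alpha/2)}\Big[1-\frac{\alpha+\delta}2\Big(\log\frac\kappa2+\Psi\big(1+\tfrac\alpha2\big)-2\Psi(1)\Big)\Big].$$
The maximum principle now gives the last two lines of (10), together with $F=O(|\kappa|^{\alpha/2-1/4})$.

## Appendix C. Large energies

Let $\gamma=1$, $|\mathrm{Im}\,\lambda|\le1$ and $\mathrm{Re}\,\lambda\to+\infty$. We show that
$$D(e^{-i\pi}\lambda)=1+i\delta\sqrt{\frac\pi{2\lambda}}\;e^{i(\lambda-n_0\pi/2)}+O\Big(\frac{\log|\lambda|}{|\lambda|}\Big).\tag{C1}$$

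Follow the solution along $s=e^{i\vartheta}$, $0\le\vartheta\le\pi$. There $W=e^{i(\alpha\vartheta-\lambda\sin\vartheta)}$, so $W$ and $1/W$ are bounded. With $\tilde h=h/W$,
$$f_\vartheta=\frac{i\delta}2W\tilde h,\qquad\tilde h_\vartheta=-\frac{i\delta}2\frac fW .$$
At $\vartheta=\pi$ we have $y=\lambda/2$ and $\kappa^2=\lambda^2$. So $V$ takes the value that it has at $\tau=0$ for $\kappa=\lambda$, which is $(1,0)+O(1/|\lambda|)$ by (A3).

Iterate from $\vartheta=\pi$, and put $J(\vartheta)=\int_\vartheta^\pi W^{-1}$. By van der Corput's lemma, the integrals of $W^{\pm1}$ over any subinterval are $O(|\lambda|^{-1/2})$. Integration by parts away from the stationary point then gives
$$J(\vartheta)=J(0)\,\mathbf 1_{\vartheta<\pi/2}+O\Big(\min\Big\{|\lambda|^{-1/2},\frac1{|\lambda|\,|\vartheta-\pi/2|}\Big\}\Big).$$
Hence the second iterate $\int_\vartheta^\pi WJ$ is $O(\log|\lambda|/|\lambda|)$, uniformly in $\vartheta$. The sum of all later iterates obeys the same bound.

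It follows that $D=1+\frac{i\delta}2J(0)+O(\log|\lambda|/|\lambda|)$. Stationary phase gives $J(0)=\sqrt{2\pi/\lambda}\,e^{i(\lambda-n_0\pi/2)}+O(1/|\lambda|)$, which proves (C1).
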